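# A short proof of the superharmonic instability theorem for the regularized Boussinesq equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bronski, Hur and Wester found that a Hill equation determines the spectrum at infinity of a periodic wave of the regularized Boussinesq equation. Their argument is a formal expansion through three orders. We prove the theorem with one change of variables and one compactness argument, without any expansion. A Wronskian identity then shows that in the band case the distant spectrum is exactly imaginary, even at closed gaps.

## 1. The theorem

Let $u$ be a $T$-periodic traveling wave, with speed $c\ne0$, of
$$u_{tt}-u_{xx}-u_{xxtt}-(u^2)_{xx}=0.$$
Write $\partial=\partial_x$, $G=(1-\partial^2)^{-1}$ and $q=1+2u$. The linearized operator in the moving frame is
$$L=\begin{pmatrix}c\partial&\partial G\\ \partial q&c\partial\end{pmatrix},$$
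acting in $L^2(\mathbb R)^2$ with domain $H^1(\mathbb R)^2$. Products denote compositions, so $\partial q$ sends $\phi$ to $(q\phi)'$.

The associated Hill equation is
$$c^2y''+qy=0.\tag{H}$$
Let $\mu^{\pm1}$ be its Floquet multipliers, with $|\mu|\ge1$, and let $\sigma=T^{-1}\log|\mu|$ be its Lyapunov exponent. The equation is *hyperbolic* (in a gap) if $\sigma>0$. It is *elliptic* (in a band) if all its solutions are bounded, in which case $\sigma=0$. As in [1], closed gaps count as elliptic. In both cases the monodromy matrix is diagonalizable.

We describe the spectrum by its horizontal slices
$$S(\omega)=\{s\in\mathbb R:\ s+i\omega\in\operatorname{spec}L\}.$$

**Theorem.** *Let $c\neq0$ be real, and let $q$ be any smooth, real, $T$-periodic function.*

**(a)** *The spectrum of $L$ lies in a vertical strip, and $S(\omega)\to\{-c\sigma,c\sigma\}$ in Hausdorff distance as $|\omega|\to\infty$. Thus the spectrum tends to infinity along the imaginary axis if (H) is elliptic, and along both lines $\pm c\sigma+i\mathbb R$ if (H) is hyperbolic.*

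**(b)** *If (H) is elliptic, then $S(\omega)=\{0\}$ for all large $|\omega|$.*

**(c)** *If (H) is hyperbolic, then the distance in (a) is $O(\omega^{-2})$.*

Part (a) is the main theorem of Bronski, Hur and Wester [1, Theorem 2], with one correction. The lines are printed there as $\pm\sigma+i\mathbb R$, because a factor $c$ is lost in the substitution leading to (H). The factor is needed. For $q\equiv-1$ we have $\sigma=1/|c|$, while the Fourier transform gives the spectrum $ic\xi\pm\xi/\sqrt{1+\xi^2}$, $\xi\in\mathbb R$, with asymptotes $\pm1+i\mathbb R$.

### Previous work

The only earlier argument I know for (a) is that of [1]. It expands the eigenvalue and eigenfunction in inverse powers of the wave number. The leading operator is a Jordan block, so three orders and a solvability condition are needed to reach a quadratic pencil, and from it (H). The calculation is formal: it does not show that the expansions approximate actual spectrum, or that they account for all distant spectrum. The behavior in (b) is observed numerically there.

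Later, Bronski, Hur and Simpson [2] bounded the unstable spectrum of several scalar dispersive equations using Gershgorin discs. Hoefer and Vainchtein [3] observed superharmonic instabilities numerically in their study of the regularized Boussinesq equation with cubic nonlinearity.

### What is new

The Jordan block disappears when the second unknown is replaced by its antiderivative. Up to an imaginary shift, the eigenvalue problem is then *exactly* the first-order form of (H) plus a bounded term that tends strongly to zero with increasing wave number. Passing to the limit proves (a). No series, solvability condition or remainder estimate is needed, and no result of [1] is used.

Section 2 is the entire proof of (a). It also covers band edges and, since $q$ is arbitrary, any smooth nonlinearity. Section 3 proves the sharper statements (b) and (c). Section 4 treats the other two models of [1].

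The remaining ingredients are classical. The lemma below is an instance of spectral convergence under compactness (see [4, 5]), and we prove it in full. The exponential substitution in Step 2 appears in [1], and Scott used one for the sine-Gordon equation (see [6]). Section 3 uses the idea of Krein signature.

## 2. Proof of (a)

Let $\mathcal H=L^2(\mathbb R/T\mathbb Z;\mathbb C^2)$, and let $H^1$ now denote the periodic Sobolev space. For real $k$, put $\partial_k=\partial+ik$. Let $G_k$ and $L_k$ be $G$ and $L$ with $\partial$ replaced by $\partial_k$, acting on periodic functions. We start, as [1] does, from the standard Floquet–Bloch description:

> $\lambda\in\operatorname{spec}L$ if and only if $\lambda$ is an eigenvalue of some $L_k$. The eigenvalues of $L_k$ depend only on $k$ modulo $2\pi/T$.

(The Bloch transform turns $L$ into the norm-continuous family $L_k:H^1\to\mathcal H$, $0\le k\le2\pi/T$, so $L-\lambda$ is invertible exactly when every $L_k-\lambda$ is. Each $L_k-\lambda$ is a compact perturbation of the isomorphism $\left(\begin{smallmatrix}c&0\\q&c\end{smallmatrix}\right)(\partial+1)$, so it is invertible exactly when it is injective. Multiplication by $e^{2\pi ix/T}$ conjugates $L_k$ to $L_{k+2\pi/T}$.)

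### Step 1. Change variables

Let $\lambda\ne0$, and make the invertible substitution
$$f_1=\phi_1,\qquad \lambda f_2=q\phi_1+c\phi_2 .$$
The second row of $L_k\phi=\lambda\phi$ says precisely that $\phi_2=\partial_kf_2$. Since $\partial_k^2G_k=G_k-1$, the equation $L_k\phi=\lambda\phi$ is equivalent to
$$A_kf=(\lambda-ick)f,\qquad A_k=c\partial+B_k,\qquad B_k=\begin{pmatrix}0&G_k-1\\ q&0\end{pmatrix}.\tag{1}$$

The operator $G_k$ multiplies $e^{i\xi x}$ by $1/(1+(\xi+k)^2)$. This number lies in $[0,1]$, is continuous in $k$, and tends to $0$ as $|k|\to\infty$. Set $G_\infty=0$, and let $k\to\infty$ mean $|k|\to\infty$. By dominated convergence in the Fourier series,
$$M:=\sup_k\|B_k\|<\infty,\quad\text{and }k\mapsto B_kf\text{ is continuous on }\mathbb R\cup\{\infty\}\text{ for each }f\in\mathcal H.\tag{2}$$

Because $c\partial$ is skew-adjoint, $\operatorname{spec}A_k$ lies in the strip $|\operatorname{Re}z|\le M$. By (1), so does $\operatorname{spec}L$. The embedding $H^1\subset\mathcal H$ is compact, so $A_k$ has compact resolvent and its spectrum consists of isolated eigenvalues.

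### Step 2. Solve the problem at $k=\infty$

The equation $A_\infty f=zf$ reads
$$cf_1'-f_2=zf_1,\qquad cf_2'+qf_1=zf_2.$$
Its solutions are
$$f=e^{zx/c}(y,\,cy'),\qquad y\text{ a solution of (H)}.\tag{3}$$
Such an $f$ is periodic exactly when $y(x+T)=e^{-zT/c}y(x)$. Thus $z$ is an eigenvalue exactly when $e^{-zT/c}\in\{\mu,\mu^{-1}\}$, and
$$\{\operatorname{Re}z:\ z\in\operatorname{spec}A_\infty\}=\{-c\sigma,c\sigma\}.\tag{4}$$

### Step 3. Pass to the limit

**Lemma.** *Let $k_n\to k$ in $\mathbb R\cup\{\infty\}$.*

*(i) If $z_n\to z$, $\|f^n\|=1$ and $(A_{k_n}-z_n)f^n\to0$, then a subsequence of $f^n$ converges in $\mathcal H$ to a unit vector $f$ with $A_kf=zf$.*

*(ii) If $z\in\operatorname{spec}A_k$, then $\operatorname{dist}(z,\operatorname{spec}A_{k_n})\to0$.*

*Proof.* (i) The derivatives $\partial f^n$ are bounded in $\mathcal H$, so a subsequence of $f^n$ converges to a unit vector $f$. By (2), $B_{k_n}f^n\to B_kf$. Hence $c\,\partial f^n\to zf-B_kf$, so $f\in H^1$ and $A_kf=zf$.

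(ii) Suppose not. Along a subsequence, some closed disc $D$ centered at $z$ misses every $\operatorname{spec}A_{k_n}$, while its boundary misses $\operatorname{spec}A_k$. The resolvents $(A_{k_n}-\zeta)^{-1}$ are bounded on the boundary uniformly in $n$, since otherwise (i) would give an eigenvalue of $A_k$ there. They are holomorphic in $\zeta\in D$, so by the maximum principle the same bound $C$ holds at $\zeta=z$. A unit vector $f$ with $A_kf=zf$ then satisfies
$$1\le C\|(A_{k_n}-z)f\|=C\|(B_{k_n}-B_k)f\|\to0,$$
a contradiction. ∎

*All distant spectrum is near the lines.* Let $\lambda_n\in\operatorname{spec}L$ with $|\lambda_n|\to\infty$. By (1),
$$\lambda_n=ick_n+z_n,\qquad A_{k_n}f^n=z_nf^n,\qquad\|f^n\|=1.\tag{5}$$
We may change $k_n$ by multiples of $2\pi/T$, so we choose it with $|\operatorname{Im}z_n|\le\pi|c|/T$. Then $z_n$ is bounded and $k_n\to\infty$. By (i), along a subsequence,
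$$z_n\to z,\qquad f^n\to f\ne0,\qquad A_\infty f=zf.\tag{6}$$
By (4), $\operatorname{Re}\lambda_n$ tends to $c\sigma$ or $-c\sigma$ along this subsequence.

*There is spectrum near each line at every large height.* Take an eigenvalue $z$ of $A_\infty$ on the chosen line. Let $D$ be a closed disc about $z$, of arbitrarily small radius $\varepsilon$, containing no other eigenvalue. By the lemma, for large $|k|$ the spectrum of $A_k$ meets $D$ but not its boundary. For these $k$, the bounded function
$$h(k)=\max\{\operatorname{Im}\zeta:\ \zeta\in D\cap\operatorname{spec}A_k\}$$
is upper semicontinuous by (i) and lower semicontinuous by (ii). So $ck+h(k)$ is continuous, and it takes every value $\omega$ with $|\omega|$ large. By (1), $S(\omega)$ then has a point within $\varepsilon$ of $\operatorname{Re}z$.

This proves (a). ∎

## 3. Proof of (b) and (c)

Put $\langle a,b\rangle=\int_0^Ta\bar b\,dx$ and
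$$W(f,g)=\langle f_1,g_2\rangle-\langle f_2,g_1\rangle.$$
If $A_kf=zf$ and $A_lg=\zeta g$, then
$$(z+\bar\zeta)\,W(f,g)=W(A_kf,g)+W(f,A_lg)=\langle f_2,(G_k-G_l)g_2\rangle.\tag{7}$$
Indeed, the derivative terms integrate to zero, the terms containing $q$ cancel, and $G_k$ is self-adjoint.

Take any sequence in $\operatorname{spec}L$ tending to infinity. Pass to a subsequence satisfying (5) and (6), and write $f$ as in (3). The Cauchy–Schwarz inequality gives
$$k^2\le(1+\xi^2)\bigl(1+(\xi+k)^2\bigr).\tag{8}$$
So, by dominated convergence, $k^2G_ka\to a$ in $L^2$ for every smooth periodic $a$. Eigenvectors of $A_\infty$ are smooth, so (7) yields
$$k_n^2(z_n-z)\,W(f^n,g)\to\langle f_2,g_2\rangle\qquad\text{whenever }A_\infty g=-\bar zg.\tag{9}$$

Suppose that (H) is elliptic or hyperbolic. Then it has a Floquet solution $\tilde y$, independent of $y$, with the reciprocal multiplier $e^{zT/c}$. Let $g$ be the complex conjugate of $e^{-zx/c}(\tilde y,c\tilde y')$. Then $A_\infty g=-\bar zg$, and
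$$W(f,g)=cT\,(y\tilde y'-y'\tilde y)\ne0,$$
since the Wronskian is a nonzero constant. By (9), $k_n^2(z_n-z)$ has a finite limit $\kappa$.

The original sequence was arbitrary and $|\lambda_n|\sim|ck_n|$. Hence $\operatorname{dist}(\operatorname{Re}\lambda,\{\pm c\sigma\})=O(|\lambda|^{-2})$ as $\lambda\to\infty$ in $\operatorname{spec}L$. Together with (a), this proves (c).

If (H) is elliptic, then $z=-\bar z$, so we may also take $g=f$ in (9):
$$\kappa\,W(f,f)=c^2\int_0^T|y'|^2\,dx.$$
The right side is nonzero. Otherwise $y$ would be a nonzero constant, forcing $q\equiv0$, and (H) would have the unbounded solution $x$. Thus $W(f,f)\neq0$, and $W(f^n,f^n)\ne0$ for large $n$. But (7) gives
$$2\operatorname{Re}z_n\cdot W(f^n,f^n)=0,$$
so $\operatorname{Re}\lambda_n=0$ for large $n$. Therefore no sequence of spectral points off the imaginary axis tends to infinity. By (a), $S(\omega)$ is nonempty for large $|\omega|$, and (b) follows. ∎

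## 4. The other two models

This section is not needed for the theorem. It proves the spectral asymptotics underlying the companion results [1, Theorems 4 and 5]. We state them in terms of the wave profiles, and do not revisit the elliptic-function formulas for those profiles. The Floquet–Bloch description holds for both models, for the same reason as above.

### The Benney–Luke equation

In the variables of [1], the equation is
$$v_t=\partial G(w-\tfrac12v^2),\qquad w_t=\partial\bigl(v-vG(w-\tfrac12v^2)\bigr),$$
and the waves satisfy $G(w-\frac12v^2)=-cv$. The linearized operator is
$$L=\partial\begin{pmatrix}c-Gv&G\\ 1+cv+vGv&c-vG\end{pmatrix}.$$
For $\lambda\ne0$, put $f_1=\phi_1$ and $\lambda f_2=(1+cv+vG_kv)\phi_1+(c-vG_k)\phi_2$. This maps the solutions of $L_k\phi=\lambda\phi$ to those of $(c\partial+B_k)f=(\lambda-ick)f$, where now
$$B_k=\begin{pmatrix}-\partial_kG_kv&G_k-1\\ 1+cv+vG_kv&-v\partial_kG_k\end{pmatrix}.$$
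The latter solutions are smooth, and $\phi=(f_1,\partial_kf_2)$ is the inverse map.

The symbol of $\partial_kG_k$ is also bounded, continuous in $k$, and vanishes as $k\to\infty$. So (2) holds, and $A_\infty$ is the operator of Step 2 with $q=1+cv$. **Part (a) therefore holds unchanged, with the Hill equation $c^2y''+(1+cv)y=0$.** The potential is printed with the opposite sign in [1]. The case $v=0$, whose spectrum is imaginary, confirms the sign given here.

### The coupled Benjamin–Bona–Mahony system

For a wave $(\eta,u)$, the linearized operator is
$$L=c\partial-\partial(1-\tfrac16\partial^2)^{-1}Q,\qquad Q=\begin{pmatrix}u&1+\eta\\1&u\end{pmatrix}.$$
Write $[\,\cdot\,]$ for the mean over a period, and assume $1+[\eta]\ne0$. We show that the distant spectrum consists of two branches
$$\lambda=ick-\frac{6i}{k}\Bigl([u]\pm\sqrt{1+[\eta]}\Bigr)+O(k^{-2}).\tag{10}$$
In particular, it lies off the imaginary axis when $1+[\eta]<0$. Our $k$ is $2\pi/T$ times that of [1].

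We have $L_k-ick=c\partial+N_kQ$, where $N_k$ has symbol $m(\xi+k)$ and $m(\xi)=-i\xi/(1+\xi^2/6)$. Step 3 applies with $A_\infty=c\partial$. It shows that every distant spectral point is $ick+z$, with $|k|$ large and $z$ a small eigenvalue of $c\partial+N_kQ$.

Write an eigenvector as $a+r$, with $a$ constant and $[r]=0$. By (8), $N_kQ:H^1\to\mathcal H$ has norm $O(1/|k|)$. For $|z|\le\pi|c|/T$, the operator $c\partial-z:H^1\to\mathcal H$ has a uniformly bounded inverse on mean-zero functions. A Neumann series therefore solves the mean-zero part of the eigenvalue equation uniquely as $r=R(z,k)a$, where $R=O(1/|k|)$ is holomorphic in $z$. The mean of the equation becomes
$$za=m(k)\bigl([Q]+O(1/|k|)\bigr)a.$$
The matrix $[Q]$ has the distinct eigenvalues $\nu_\pm=[u]\pm\sqrt{1+[\eta]}$. Rouché's theorem, applied to the $2\times2$ determinant in the variable $z/m(k)$, gives exactly two roots, $z=m(k)(\nu_\pm+O(1/|k|))$. Since $m(k)=-6i/k+O(|k|^{-3})$, this is (10). ∎
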